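\documentclass[a4paper,fleqn]{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}
\title{On the quantum limits of measurements described by transformations of
probability density and current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
In Dumitru's description of a measurement, two kernels $\Gamma$ and $\Lambda$
transform the probability density and current. We determine which kernels a
quantum device can realize, for general kernels on the line and for convolution
kernels in every dimension. On the line we find the least momentum noise for any
prescribed output density and current, and one device attains it in all input
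states. In higher dimensions we find it for beams of sharp momentum. A consequence
is the optimal relation
$\varepsilon_x\varepsilon_p\ge\frac\hbar2\|\Gamma-\Lambda\|$, which strengthens the
amplifier bound of Caves and stays nontrivial at unit gain.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A quantum measurement can be viewed as a transmission of information from a system
to a recorder. Dumitru \cite{D03} described this transmission by two linear maps,
\begin{equation}\label{eq:model}
\begin{split}
\rho_{out}(dy)&=\int\Gamma(dy|x)\,\rho_{in}(x)\,dx,\\
J_{out;k}(dy)&=\sum_l\int\Lambda_{kl}(dy|x)\,J_{in;l}(x)\,dx,
\end{split}
\end{equation}
with the operators of the observables left unchanged. He evaluated the measuring
uncertainties from the changes in mean values and standard deviations. The two
kernels are chosen independently, subject only to normalization. This leaves two
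questions:
\begin{itemize}
\item \textbf{(i)} Which pairs $(\Gamma,\Lambda)$ can a quantum device produce?
\item \textbf{(ii)} For such a pair, what is the least uncertainty that the device
must add?
\end{itemize}
We show that both are governed by the densities of $\Lambda$ and of
$\nabla_y\Gamma+\operatorname{div}_x\Lambda$ with respect to $\Gamma$.

Section 2 reviews the earlier descriptions, and section 3 states our requirements.
In section 4 we find the least momentum noise of an arbitrary device with output on
the line and apply the result to \eqref{eq:model}. Section 5 treats homogeneous
devices in every dimension and derives the uncertainty relation. Section 6 works
out the Gaussian kernels, and section 7 gives the conclusions.

\section{Earlier descriptions and their limitations}

The relevant earlier descriptions (\textbf{ED}) fall into four groups.
\begin{itemize}
\item \textbf{ED.1}: The model \eqref{eq:model} was developed further in
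\cite{Dlater}. Its output estimators are computed from a single wave function with
density $\rho_{out}$ and current $J_{out}$.
\item \textbf{ED.2}: Noise relations bound the variances that a device adds to two
observables. If $x$ is transmitted with gain $1$ and $p$ with gain $\eta$, the
amplifier bound of Caves \cite{Caves} for the added noises reads
\begin{equation}\label{eq:caves}
\varepsilon_x\,\varepsilon_p\ge\tfrac\hbar2\,|1-\eta| .
\end{equation}
There are versions for several modes \cite{HW}, for higher moments and nonlinear
amplifiers \cite{amp}, and for general instruments \cite{Ozawa,Janssens,Branciard}.
\item \textbf{ED.3}: Other relations measure error and disturbance by distances
between distributions \cite{BLW} or by losses of Fisher information \cite{OS}. A
recent survey is \cite{review}.
\item \textbf{ED.4}: In density functional theory one asks whether a single pair
$(\rho,J)$ comes from a state of finite kinetic energy \cite{CDFT}.
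\end{itemize}

The rule in \textbf{ED.1} maps wave functions nonlinearly to wave functions, and
such rules in general conflict with the statistics of mixtures \cite{Gisin}. We
shall see that it predicts momentum spreads that no device can deliver. The
relations in \textbf{ED.2} and \textbf{ED.3} do not use the local current. In
particular \eqref{eq:caves} is empty for the normalized kernels of \cite{D03},
which have $\eta=1$. The results in \textbf{ED.4} construct one state at a time,
whereas a device must act linearly on all states. To our knowledge, questions (i)
and (ii) have therefore remained open.

\section{Requirements for a physical description}

We put $\hbar=m=1$ until \textbf{RS.5}. The scalar product $(\cdot,\cdot)$ is
linear in its second argument, $\hat p_k=-i\partial_k$, and $H^1$ is the Sobolev
space of wave functions with finite kinetic energy. Test functions are smooth and
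compactly supported. The class $C_b^\infty$ consists of the smooth functions that
are bounded together with each derivative. Our requirements (\textbf{RQ}) are the
following.
\begin{itemize}
\item \textbf{RQ.1}: A \emph{device} is an isometry $V$ from the input space $\cH$
into $L^2(\R^d)\otimes\cM$, together with $n\ge0$ commuting self-adjoint operators
$\hat r$ on $\cM$, its classical readings. This is the general form of a quantum
channel ($n=0$) and of a quantum instrument \cite{dil}. The output position is
denoted by $y$.
\item \textbf{RQ.2}: A \emph{prescription} on a dense subspace $\cD\subset\cH$
consists of an output density and an output current. The density is a normalized
positive operator measure $E$ on $\R^{d+n}$, and we write $E[f]=\int f\,dE$. The
current is a family of sesquilinear forms $j_k[f]$ on $\cD$, linear in the test
function $f(y,r)$ and Hermitian for real $f$. A device \emph{realizes} the
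prescription if $V\cD\subset H^1(\R^d;\cM)$ and, for real $f$ and $\psi\in\cD$,
\begin{equation}\label{eq:real}
(V\psi,fV\psi)=(\psi,E[f]\psi),\qquad
\re\,(fV\psi,\hat p_kV\psi)=j_k[f](\psi,\psi).
\end{equation}
\item \textbf{RQ.3}: The model \eqref{eq:model} is the prescription with
$\cH=L^2(\R^d)$, $\cD=H^1$ and $n=0$ in which $\rho_{in}=|\psi|^2$ and
$J_{in;l}=\re(\bar\psi\,\hat p_l\psi)$. Here $\Gamma$ is a probability kernel, and
the $\Lambda_{kl}$ are real signed kernels whose total variation is bounded in $x$.
We assume no smoothness, and no normalization of $\Lambda$.
\item \textbf{RQ.4}: The output momentum is assessed by the real symmetric matrix
$S_{kl}(\psi)=(\hat p_kV\psi,\hat p_lV\psi)$.
\end{itemize}
Every device with $V\cD\subset H^1$ realizes the prescription that
\eqref{eq:real} defines, so \textbf{RQ.2} excludes none of them. Mixed inputs are
covered by averaging over pure ones.

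\section{An approach through the least momentum noise}

Let $\cK\supset\cH$ be the minimal Naimark dilation of $E$ \cite{Holevo}. It carries
commuting self-adjoint operators $\hat y,\hat r$. Writing $f$ for
$f(\hat y,\hat r)$, we have $(\phi,f\psi)=(\phi,E[f]\psi)$ for $\phi,\psi\in\cH$.
The vectors $f\phi$, with $f$ a test function and $\phi\in\cD$, span a dense
subspace of $\cK$.

Call the prescription \emph{admissible} if for every $\psi\in\cD$ and every $k$
there is a vector $D_k\psi\in\cK$ such that
\begin{equation}\label{eq:D}
(\phi,fD_k\psi)=j_k[f](\phi,\psi)+\tfrac i2\,(\phi,(\partial_{y_k}f)\psi)
\end{equation}
for all test functions $f$ and all $\phi\in\cD$. This vector is unique and linear in
$\psi$. Our first result (\textbf{RS}) is the following.

\medskip\noindent\textbf{RS.1}: \emph{(a) A prescription that is realized by a
device is admissible, and as Hermitian matrices}
\begin{equation}\label{eq:gram}
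S(\psi)\ge\big[(D_k\psi,D_l\psi)\big]_{k,l},\qquad\psi\in\cD .
\end{equation}
\emph{(b) For $d=1$, every admissible prescription is realized by a device for which
\eqref{eq:gram} is an equality for all $\psi\in\cD$.}

\medskip\noindent\emph{Proof of (a).} By polarization of the first relation in
\eqref{eq:real}, the map $f\phi\mapsto fV\phi$ extends to an isometry $\iota$ on
$\cK$. For real $f$, the second relation and the Leibniz rule give
\begin{align*}
(fV\phi,\hat p_kV\psi)+(\hat p_kV\phi,fV\psi)&=2j_k[f](\phi,\psi),\\
(fV\phi,\hat p_kV\psi)-(\hat p_kV\phi,fV\psi)&=i(\phi,(\partial_{y_k}f)\psi).
\end{align*}
Adding them shows that $D_k\psi=\iota^*\hat p_kV\psi$ satisfies \eqref{eq:D}. Since
$\iota^*$ is a contraction, \eqref{eq:gram} follows.

\medskip\noindent\emph{Proof of (b).} We build a symmetric operator from $D$ and
dilate it to a momentum operator. Dilations of symmetric operators shifted by a
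unitary group go back to J{\o}rgensen and Muhly and to Werner \cite{JMW}. We give
the argument in the form needed here.

\emph{Step 1.} Write $f'=\partial_yf$. As $j[f]$ is Hermitian for real $f$,
\eqref{eq:D} implies
\begin{equation}\label{eq:sym}
(\phi,fD\psi)-(D\phi,f\psi)=i(\phi,f'\psi).
\end{equation}
By a cutoff this extends to $f\in C_b^\infty$. On the span $\cF$ of the vectors
$f\psi$, with $f\in C_b^\infty$ and $\psi\in\cD$, put
\[
T(f\psi)=fD\psi-if'\psi .
\]
Relation \eqref{eq:sym} applied to $\bar hf$ gives
$(h\phi,T(f\psi))=(T(h\phi),f\psi)$. Since $\cF$ is dense, $T$ is well defined and
symmetric. The unitary operators
$R_\theta=\exp i(\theta_0\hat y+\sum_a\theta_a\hat r_a)$, $\theta\in\R^{1+n}$,
preserve $\cF$, and $R_\theta^*TR_\theta=T+\theta_0$.

\emph{Step 2.} The operator $T\oplus(-T)$ has equal deficiency indices, so $T$ has a
self-adjoint extension $\widetilde T$ in $\cK\oplus\cK$. Let $C(t)$ be the
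compression of $e^{it\widetilde T}$ to $\cK$, and put
$C_\theta(t)=e^{-it\theta_0}R_\theta^*C(t)R_\theta$. For $F\in\cF$ we have
$(\widetilde T-\theta_0)R_\theta F=R_\theta TF$. Hence $(F,C_\theta(t)F)$ is the
Fourier transform of a positive measure whose moments of orders $0,1,2$ are
$\|F\|^2$, $(F,TF)$ and $\|TF\|^2$. Therefore
\begin{equation}\label{eq:taylor}
\big|(F,C_\theta(t)F)-\|F\|^2-it(F,TF)\big|\le\tfrac12t^2\|TF\|^2 .
\end{equation}
Average the matrix elements of $C_\theta(t)$ over $\theta$ with a translation
invariant mean, which exists because $\R^{1+n}$ is abelian. The result $\bar C(t)$
is a positive definite operator function of $t$ with $\bar C(0)=1$, and it satisfies
\eqref{eq:taylor}. The identity
$R_\alpha^*C_\theta(t)R_\alpha=e^{it\alpha_0}C_{\theta+\alpha}(t)$ gives
\begin{equation}\label{eq:cov}
R_\theta^*\,\bar C(t)\,R_\theta=e^{it\theta_0}\,\bar C(t).
\end{equation}

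\emph{Step 3.} By Naimark's theorem on positive definite functions \cite{SzNF},
$\bar C(t)$ is the compression of a unitary group $U_t$ on a space
$\widetilde\cK\supset\cK$ spanned by the vectors $U_tF$. For $F\in\cF$,
\eqref{eq:taylor} gives $\|U_tF-F\|\le|t|\,\|TF\|$. So $U_t=e^{it\tilde p}$ is
strongly continuous, $F$ is in the domain of $\tilde p$, and
$\|\tilde pF\|\le\|TF\|$. The linear term in \eqref{eq:taylor} gives
$(F,\tilde pF)=(F,TF)$. By polarization, the projection of $\tilde pF$ onto $\cK$ is
$TF$. Together with the norm inequality this forces $\tilde pF=TF$.

By \eqref{eq:cov}, the rule $\widetilde R_\theta U_tF=e^{-it\theta_0}U_tR_\theta F$
preserves scalar products. It defines a strongly continuous unitary group that
extends $R_\theta$ and obeys
$\widetilde R_\theta^*U_t\widetilde R_\theta=e^{it\theta_0}U_t$. The Stone--von
Neumann theorem now identifies $\widetilde\cK$ with $L^2(\R)\otimes\cM$, so that the
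extension of $\hat y$ is the position and $\tilde p$ is the momentum. The extensions
of the $\hat r_a$ commute with both, so they act on $\cM$.

Let $V$ be the inclusion $\cH\subset\widetilde\cK$. Its output density is $E$, and
$\hat pV\psi=T\psi=D\psi$. The real part of \eqref{eq:D} shows that its output
current is $j$. Finally $S(\psi)=\|D\psi\|^2$. \hfill$\square$

\medskip
Two consequences relate this to \textbf{ED.2}. First, for $\cH=L^2(\R)$ and
$\cD\subset H^1$, Ozawa's momentum disturbance \cite{Ozawa} is
$\|\hat pV\psi-V\hat p\psi\|$. Applying $\iota^*$ bounds it below by
$\|D\psi-\hat p\psi\|$, and the device in (b) attains this value. So the least
disturbance is determined exactly for each prescription.

Second, let $Q$ project $\cK$ onto $\cH^\perp$. The momentum noise
$\|\hat pV\psi\|^2-\|V^*\hat pV\psi\|^2$ has the exact minimum $\|QD\psi\|^2$. The
Schwarz-type noise relations \cite{Caves,Ozawa,Janssens} keep only the component of
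$QD\psi$ along the single vector $Q\hat y\psi$ or $Q\hat r\psi$.

We now apply \textbf{RS.1} to \eqref{eq:model}. Put $\mu=\Gamma(dy|x)\,dx$, and let
$\Lambda_{kl}$ also denote the measure $\Lambda_{kl}(dy|x)\,dx$. Then
$\cK=L^2(\mu)$, and $\cH$ is the subspace of functions of $x$ alone.

\medskip\noindent\textbf{RS.2}: \emph{If $(\Gamma,\Lambda)$ is realizable, there are
real functions $g_{kl},b_k$, square integrable for $\mu$ wherever $x$ is bounded,
such that in the sense of distributions}
\begin{equation}\label{eq:gb}
\Lambda_{kl}=g_{kl}\,\mu,\qquad
\partial_{y_k}\mu+\sum_l\partial_{x_l}\Lambda_{kl}=b_k\,\mu .
\end{equation}
\emph{In that case}
\begin{equation}\label{eq:Dker}
D_k\psi=\sum_lg_{kl}\,\hat p_l\psi-\tfrac i2\,b_k\psi .
\end{equation}
\emph{For $d=1$, the pair is realizable if and only if \eqref{eq:gb} holds and}
\begin{equation}\label{eq:crit}
\operatorname*{ess\,sup}_x\int g^2\,\Gamma(dy|x)<\infty,\qquad
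\sup_a\int_a^{a+1}\!dx\int b^2\,\Gamma(dy|x)<\infty .
\end{equation}
\emph{The least value of $\langle p^2\rangle_{out}$ is then
$\int|g\,\hat p\psi-\frac i2b\psi|^2d\mu$, and one device attains it for all
$\psi$.}

\medskip\noindent\emph{Proof.} Let $\beta_k$ be the distribution
$\partial_{y_k}\mu+\sum_l\partial_{x_l}\Lambda_{kl}$, and let $\phi,\psi$ be test
functions. The polarized input current is
$\bar\phi\,\hat p_l\psi+\frac i2\partial_l(\bar\phi\psi)$. With
$F=f(y)\bar\phi(x)$, equation \eqref{eq:D} thus reads
\[
\int F\,D_k\psi\,d\mu=\sum_l\int F\,\hat p_l\psi\,d\Lambda_{kl}
-\tfrac i2\,\beta_k(F\psi).
\]
Such products $F$ determine a distribution, so \eqref{eq:D} is equivalent to
\begin{equation}\label{eq:dist}
(D_k\psi)\,\mu=\sum_l(\hat p_l\psi)\,\Lambda_{kl}-\tfrac i2\,\psi\,\beta_k .
\end{equation}
Choosing $\psi=1$ on a ball gives $\beta_k=b_k\mu$ over that ball. Choosing next
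$\psi=x_l$ on the ball gives $\Lambda_{kl}=g_{kl}\mu$. This proves \eqref{eq:gb},
and \eqref{eq:Dker} for test functions. By the closed graph theorem $V$ is bounded
from $H^1$ to $H^1(\R^d;\cM)$. Hence $D_k:H^1\to L^2(\mu)$ is bounded, and
\eqref{eq:Dker} holds on $H^1$.

Let $d=1$. For a test function $\chi$ we have
$D(e^{ipx}\chi)=e^{ipx}(pg\chi+D\chi)$. Dividing by $p$ and letting $p\to\infty$
gives $\int g^2|\chi|^2d\mu\le C\int|\chi|^2dx$, which is the first condition in
\eqref{eq:crit}. The second follows by applying $D$ to the translates of a test
function equal to $1$ on $[0,1]$.

Conversely, assume \eqref{eq:gb} and \eqref{eq:crit}. Since
$\sup_{[a,a+1]}|\psi|^2\le C\int_a^{a+1}(|\psi|^2+|\psi'|^2)\,dx$, formula
\eqref{eq:Dker} defines a bounded map $H^1\to L^2(\mu)$. It satisfies
\eqref{eq:dist} for test functions, and hence \eqref{eq:D} on $H^1$ by continuity.
Now apply \textbf{RS.1}(b). \hfill$\square$

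\section{Homogeneous devices and their uncertainties}

Suppose that the kernels depend only on $z=y-x$. Then $\Gamma$ is a probability
measure on $\R^d$, the $\Lambda_{kl}$ are finite real measures, and
\eqref{eq:model} consists of convolutions. The conditions \eqref{eq:gb} become
\begin{equation}\label{eq:hom}
\Lambda_{kl}=g_{kl}\Gamma,\qquad
\partial_k\Gamma-\sum_l\partial_l\Lambda_{kl}=b_k\Gamma,\qquad
g_{kl},\,b_k\in L^2(\Gamma).
\end{equation}
When they hold, define for $p\in\R^d$
\begin{equation}\label{eq:Z}
\begin{gathered}
w_k(z,p)=\sum_lg_{kl}(z)p_l-\tfrac i2b_k(z),\\
Z_{kl}(p)=\int\bar w_kw_l\,d\Gamma,\qquad N_k(p)=\int|w_k-p_k|^2\,d\Gamma .
\end{gathered}
\end{equation}
We write $\langle Z\rangle_{in}=\int Z(p)|\tilde\psi(p)|^2dp$, where $\tilde\psi$ is
the Fourier transform of $\psi$, and likewise for other functions of $p$.

\medskip\noindent\textbf{RS.3}: \emph{In every dimension, a homogeneous pair
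$(\Gamma,\Lambda)$ is realizable if and only if \eqref{eq:hom} holds. Every
realization obeys $S(\psi)\ge\langle Z\rangle_{in}$. For any weights $q_k>0$ with
$\sum_kq_k=1$ there is a realization such that, for all $k$ and all $\psi\in H^1$,}
\begin{equation}\label{eq:weights}
S_{kk}(\psi)=\langle Z_{kk}\rangle_{in}+(q_k^{-1}-1)\,\langle N_k\rangle_{in}.
\end{equation}

\noindent\emph{Proof.} Write \eqref{eq:gb} in the variables $(x,z)$ and integrate
against a test function of $x$ with integral $1$. This gives \eqref{eq:hom}. The
lower bound follows from \eqref{eq:gram}, \eqref{eq:Dker} and Plancherel's theorem
in $x$.

Now assume \eqref{eq:hom}. With $v_{kl}=\delta_{kl}-g_{kl}$, a cutoff gives
\begin{equation}\label{eq:parts}
\int\Big(\sum_lv_{kl}\,\partial_lh+b_kh\Big)d\Gamma=0,\qquad h\in C_b^\infty .
\end{equation}
The functions $e_p(z)=e^{-ip\cdot z}$ span a dense subspace $\mathcal E$ of
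$L^2(\Gamma)$. By \eqref{eq:parts}, the operators
$L_k=-i(\sum_lv_{kl}\partial_l+\frac12b_k)$ are well defined and symmetric on
$\mathcal E$. They satisfy
\begin{equation}\label{eq:Le}
(p_k+L_k)e_p=w_k(\cdot,p)\,e_p .
\end{equation}
Call a \emph{meter} an isometry $W:L^2(\Gamma)\to\cM$ together with commuting
self-adjoint operators $\Pi_k$ on $\cM$ such that, for $h\in\mathcal E$,
\begin{equation}\label{eq:meter}
W^*\Pi_kWh=L_kh,\qquad\|\Pi_kWh\|\le C\Big(\|h\|+\sum_l\|L_lh\|\Big).
\end{equation}
Then $p\mapsto\Pi_kWe_p$ is continuous and grows at most linearly.

Every meter yields a realization. Put $\psi_y(z)=\psi(y-z)$ and
\begin{equation}\label{eq:V}
(V\psi)(y)=e^{iy\cdot\Pi}\,W\psi_y .
\end{equation}
This device displaces the particle by an amount $z$ that is recorded coherently,
measures $\Pi$ on the record, and adds the result to the momentum. Since
$\|V\psi(y)\|^2=\int|\psi(y-z)|^2\Gamma(dz)$, it is an isometry with the required
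density. For a Schwartz function $\psi$ we have
$\psi_y=(2\pi)^{-d/2}\int\tilde\psi(p)e^{ip\cdot y}e_p\,dp$, and therefore
\begin{equation}\label{eq:pV}
(\hat p_kV\psi)(y)=e^{iy\cdot\Pi}(2\pi)^{-d/2}
\int\tilde\psi(p)\,e^{ip\cdot y}(p_k+\Pi_k)We_p\,dp .
\end{equation}
By \eqref{eq:Le} and \eqref{eq:meter},
\[
\big(V\psi(y),\hat p_kV\psi(y)\big)
=\int\Big[\sum_lg_{kl}(z)(\bar\psi\,\hat p_l\psi)(y-z)
-\tfrac i2b_k(z)|\psi(y-z)|^2\Big]\Gamma(dz).
\]
The real part is the required current. Plancherel's theorem applied to
\eqref{eq:pV} gives
\begin{equation}\label{eq:s}
S(\psi)=\langle s\rangle_{in},\qquad
s_{kl}(p)=\big((p_k+\Pi_k)We_p,\,(p_l+\Pi_l)We_p\big).
\end{equation}
As $s$ grows at most quadratically, all of this extends to $\psi\in H^1$.

It remains to construct a meter. Given symmetric operators $T_k$ on $\mathcal E$,
extend each to a self-adjoint $\widetilde T_k$ on a space
$\cM_k\supset L^2(\Gamma)$, as in Step 2. Put $\cM=\bigoplus_k\cM_k$ and
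$Wh=\bigoplus_k\sqrt{q_k}\,h$. Let $\Pi_k$ equal $\widetilde T_k/q_k$ on $\cM_k$ and
zero on the other summands. The $\Pi_k$ commute, and
\begin{equation}\label{eq:basic}
W^*\Pi_kWh=T_kh,\qquad(\Pi_kWh,\Pi_lWh)=\delta_{kl}\,\|T_kh\|^2/q_k .
\end{equation}
For $T_k=L_k$ this is a meter. Since $\|L_ke_p\|^2=N_k(p)$, formula \eqref{eq:s}
gives \eqref{eq:weights}. \hfill$\square$

\medskip
Letting $q_k\to1$ shows that the bound for each single component is optimal in every
state. If $\int d\Lambda_{kl}=\delta_{kl}$, then $Z_{kk}=p_k^2+N_k$. The added
kinetic energy is then at least $\frac12\sum_k\langle N_k\rangle_{in}$, and the
device with $q_k=1/d$ adds exactly $d$ times this amount.

For beams the joint trade-off between the components can be found exactly. A
\emph{beam of momentum $p$} is a sequence of unit vectors $\psi_\nu\in H^1$ with
$\sum_k\|(\hat p_k-p_k)\psi_\nu\|^2\to0$.

\medskip\noindent\textbf{RS.4}: \emph{Assume \eqref{eq:hom} and fix a beam of
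momentum $p$. For every realization, all limit points of $S(\psi_\nu)$ are
$\ge Z(p)$. Conversely, every real symmetric matrix $S^\circ>Z(p)$ is the limit of
$S(\psi_\nu)$ for some realization. Consequently, with $\|\cdot\|_1$ the trace norm,}
\begin{equation}\label{eq:holevo}
\inf_{\rm devices}\ \liminf_{\nu\to\infty}\ \tr S(\psi_\nu)
=\tr Z(p)+\|\im Z(p)\|_1 .
\end{equation}

\noindent\emph{Proof.} If a function of the momentum is continuous and grows at most
quadratically, its mean along the beam tends to its value at $p$. This gives the
first claim. By \eqref{eq:s}, for the second it suffices to find a meter with
$s(p)=S^\circ$.

Put $e=e_p$. Let $s^1$ be the matrix $s(p)$ of the meter \eqref{eq:basic} with
$T_k=L_k$ and $q_k=1/d$. Choose $\epsilon\in(0,1)$ so small that
$S'=(S^\circ-\epsilon s^1)/(1-\epsilon)\ge Z(p)$.

We first use the real Gram matrix construction from pure state estimation
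\cite{Matsumoto}. Take vectors $\xi_k\in\mathbb C^d$ with Gram matrix $S'-Z(p)$, and
put $u_k=w_ke\oplus\xi_k$ in $\cM^0=L^2(\Gamma)\oplus\mathbb C^d$. Then
$(u_k,u_l)=S'_{kl}$ is real. So is $(e,u_k)$, because \eqref{eq:parts} with $h=1$
gives $\int b_k\,d\Gamma=0$. Hence the real span of $e,u_1,\dots,u_d$ is a Euclidean
space. Choose in it an orthonormal basis $\varphi_a$ with all
$(\varphi_a,e)\ne0$, and let $P_a$ be the projection onto $\varphi_a$. The operators
\[
\Pi_k^0=\sum_a\frac{(\varphi_a,u_k)}{(\varphi_a,e)}\,P_a-p_k
\]
are bounded, self-adjoint and commuting, and $(p_k+\Pi^0_k)e=u_k$. By
\eqref{eq:Le}, their compressions $L_k^0$ to $L^2(\Gamma)$ satisfy $L_k^0e=L_ke$.

These compressions are correct on $e$ only, so we add a second branch. Apply
\eqref{eq:basic} with $q_k=1/d$ to
\[
T_k=\epsilon^{-1}\big(L_k-(1-\epsilon)L_k^0\big).
\]
As $T_ke=L_ke$, the matrix $s(p)$ of this branch is still $s^1$. Form the direct sum
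of the two branches with amplitudes $\sqrt{1-\epsilon}$ and $\sqrt\epsilon$. Its
compressions are $(1-\epsilon)L_k^0+\epsilon T_k=L_k$, and it obeys the bound in
\eqref{eq:meter} because the $\Pi_k^0$ are bounded. So it is a meter, with
$s(p)=(1-\epsilon)S'+\epsilon s^1=S^\circ$.

The last step is Holevo's trace argument \cite{Holevo}. If $S$ is real and
$S\ge Z$, complex conjugation gives $S-\re Z\ge\pm i\im Z$. Taking the trace in an
eigenbasis of $i\im Z$ yields $\tr S\ge\tr Z+\|\im Z\|_1$. Equality holds for the
real matrix $\re Z+|i\im Z|$, which is a limit of real matrices $S^\circ>Z$.
\hfill$\square$

\medskip
We return to $d=1$ and restore $\hbar$. Let $\Gamma$ have finite variance, and put
\begin{equation}\label{eq:GK}
\eta=\int d\Lambda,\qquad G=\int g^2\,d\Gamma,\qquad K=\int b^2\,d\Gamma .
\end{equation}
For smooth kernels with $\Gamma>0$ these are $G=\int\Lambda^2/\Gamma$ and
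$K=\int(\Gamma'-\Lambda')^2/\Gamma$. The mean momentum is multiplied by $\eta$. As
uncertainty indicators we take the added variances
\[
\varepsilon_x^2=(\Delta_{out}x)^2-(\Delta_{in}x)^2=\operatorname{Var}\Gamma,\qquad
\varepsilon_p^2=(\Delta_{out}p)^2-\eta^2(\Delta_{in}p)^2 .
\]
Let $\|\Gamma-\Lambda\|=\int d|\Gamma-\Lambda|$ be the total variation norm.

\medskip\noindent\textbf{RS.5}: \emph{Every realization of a homogeneous pair on the
line satisfies, in every input state of finite energy,}
\begin{equation}\label{eq:exact}
\varepsilon_p^2\ge(G-\eta^2)\,\langle p^2\rangle_{in}+\frac{\hbar^2}4K ,
\end{equation}
\emph{and one realization gives equality in all states. Moreover}
\begin{equation}\label{eq:ur}
\varepsilon_x\,\varepsilon_p\ge\frac\hbar2\,\|\Gamma-\Lambda\| .
\end{equation}
\emph{For each $\eta$ and each $\Theta\ge|1-\eta|$, the infimum of
$\varepsilon_x\varepsilon_p$ over states, devices and kernels with gain $\eta$ and
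$\|\Gamma-\Lambda\|=\Theta$ equals $\hbar\Theta/2$.}

\medskip\noindent\emph{Proof.} Here $Z(p)=Gp^2+\hbar^2K/4$, so \eqref{eq:exact} and
its attainment follow from \textbf{RS.3} with $q_1=1$.

Let $c$ be the mean of $\Gamma$. Take a real test function $f$ with $|f|\le1$ and put
$h(z)=\int_c^zf$. Then $|h(z)|\le|z-c|$, and \eqref{eq:parts} gives
\[
\int f\,d(\Gamma-\Lambda)=-\int hb\,d\Gamma\le\varepsilon_x\sqrt K .
\]
The supremum over $f$ yields $\varepsilon_x\sqrt K\ge\|\Gamma-\Lambda\|$. Since
$G\ge\eta^2$, inequality \eqref{eq:ur} follows.

For optimality put $a_\pm=\frac34(1-\eta\pm\Theta)$, so that $a_+\ge0\ge a_-$ and
$A=a_+-a_-=\frac32\Theta$. Define $\tau(z)=a_\pm(1-z^2)$ for $0<\pm z<1$ and $\tau=0$
elsewhere. For small $\kappa>0$, let $\Gamma$ have an atom of mass $1-\kappa A$ at
$0$ and the density $\kappa|a_\pm|$ on $0<\pm z<1$. Put $\Lambda=\Gamma-\tau\,dz$.
This pair has gain $\eta$ and $\|\Gamma-\Lambda\|=\Theta$. The derivative of $\tau$
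consists of an atom $A$ at $0$ and the density $-2a_\pm z$. So \eqref{eq:hom} holds,
and
\[
\varepsilon_x^2\le\frac{\kappa A}3,\qquad
K=\frac{A^2}{1-\kappa A}+\frac{4A}{3\kappa},\qquad
\varepsilon_x^2K\le\Theta^2+O(\kappa).
\]
Use the optimal device, let $\langle p^2\rangle_{in}\to0$, and then let
$\kappa\to0$. \hfill$\square$

\medskip
We always have $\|\Gamma-\Lambda\|\ge|1-\eta|$, with strict inequality whenever
$\Gamma-\Lambda$ takes both signs. Thus \eqref{eq:ur} strengthens \eqref{eq:caves}
for these devices. At unit gain it shows that the momentum spread must increase in
every state unless $\Lambda=\Gamma$.

\section{A Gaussian illustration}

Let $\Gamma$ and $\Lambda$ be the centred normalized Gaussians of widths
$\gamma,\lambda>0$ used in \cite{D03}. The function $\Lambda^2/\Gamma$ is
proportional to $\exp\{-z^2(\lambda^{-2}-\frac12\gamma^{-2})\}$. By \textbf{RS.3},
the pair is therefore realizable exactly when
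\begin{equation}\label{eq:thr}
\lambda<\sqrt2\,\gamma .
\end{equation}
In this range $\Lambda^2/\Gamma$ is a Gaussian of mass $G$ and variance
$\lambda^2\gamma^2/(2\gamma^2-\lambda^2)$. Expanding the square in
$K=\int z^2(\Gamma/\gamma^2-\Lambda/\lambda^2)^2/\Gamma$ gives
\begin{equation}\label{eq:gauss}
G=\frac{\gamma^2}{\lambda\sqrt{2\gamma^2-\lambda^2}},\qquad
K=\frac{G^3-1}{\gamma^2}.
\end{equation}
Here $G\ge1$, with equality only for $\lambda=\gamma$.

For a Gaussian packet of width $\sigma$ and wave number $k$, \eqref{eq:exact} gives
\begin{equation}\label{eq:packet}
\min\,(\Delta_{out}p)^2=\hbar^2\Big[(G-1)k^2+\frac G{4\sigma^2}
+\frac{G^3-1}{4\gamma^2}\Big].
\end{equation}
At $k=0$, equation (30) of \cite{D03} predicts
$(\Delta_{out}p)^2=\hbar^2/[4(\sigma^2+\gamma^2)]$. This lies strictly below
\eqref{eq:packet}, so no device with these kernels produces it. The second-moment
relations do not yield the added noise in \eqref{eq:packet}. Indeed, by
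\eqref{eq:Dker} and \eqref{eq:parts}, the product $(Q\hat y\psi,QD\psi)$ on which
they rest vanishes for all even kernels of unit gain.

For the ground state of an oscillator of mass $m$ and frequency $\omega$, the least
output energy is
\begin{equation}\label{eq:osc}
\min\,\langle H\rangle_{out}=\frac{\hbar\omega}4(1+G)+\frac{m\omega^2\gamma^2}2
+\frac{\hbar^2(G^3-1)}{8m\gamma^2}.
\end{equation}
It replaces equation (38) of \cite{D03}. It depends on the width of the current
kernel even though the input carries no current.

In three dimensions a further term appears. Let $\Gamma$ be the isotropic Gaussian
of width $\gamma$, and let $\Lambda_{kl}(z)=\delta_{kl}\Gamma(z-a)$. Then $g$ is a
scalar, $b=[(z-a)g-z]/\gamma^2$, and $g^2\Gamma=G\,\Gamma(z-2a)$ with
$G=e^{|a|^2/\gamma^2}$. Hence
\[
\int gb\,d\Gamma=\frac{(G-1)\,a}{\gamma^2},\qquad
\im Z_{kl}=\frac{\hbar(G-1)}{2\gamma^2}\,(a_kp_l-p_ka_l).
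\]
For a beam of momentum $p$, \eqref{eq:holevo} becomes
\begin{equation}\label{eq:3d}
\inf\,\langle|p|^2\rangle_{out}=G|p|^2+\hbar\,\frac{G-1}{\gamma^2}\,|a\times p|
+\frac{\hbar^2}4\Big[\frac{3(G-1)}{\gamma^2}+\frac{G|a|^2}{\gamma^4}\Big].
\end{equation}
The term linear in $\hbar$ is the cost of transmitting the three components
together. It shows that \textbf{RS.1}(b) does not extend to three dimensions.

\section{Conclusions}

The transformations of density and current in a measurement cannot be chosen
independently. We obtained necessary and sufficient conditions for a quantum device
to realize them, namely \eqref{eq:gb} and \eqref{eq:crit} for general kernels on the
line, and \eqref{eq:hom} for homogeneous kernels in every dimension.

On the line, the least momentum noise and the least momentum disturbance are now
determined for every prescribed density and current, and a single device attains
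them in all states. For homogeneous kernels this gives the exact bound
\eqref{eq:exact} and the optimal relation \eqref{eq:ur}. In higher dimensions the
bound is optimal for each component, and the joint trade-off is determined for
beams.

Two points remain open for $d\ge2$. For inhomogeneous kernels we have proved only
necessary conditions. For homogeneous kernels of unit gain and a broad momentum
distribution, the least added kinetic energy is determined only within a factor $d$.

\section*{List of abbreviations}
\textbf{ED} = earlier description\\
\emph{in} = input\\
\emph{out} = output\\
\textbf{RQ} = requirement\\
\textbf{RS} = result

\begin{thebibliography}{99}
\bibitem{D03} S. Dumitru, On the quantum measurements from a reconsidered
perspective, arXiv:quant-ph/0307008.
\bibitem{Dlater} S. Dumitru, arXiv:quant-ph/0504058 and arXiv:1205.3892;
S. Dumitru, A. Boer, arXiv:0803.2783.
\bibitem{Caves} C. M. Caves, Phys. Rev. D 26 (1982) 1817.
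\bibitem{HW} A. S. Holevo, R. F. Werner, Phys. Rev. A 63 (2001) 032312.
\bibitem{amp} C. M. Caves, J. Combes, Z. Jiang, S. Pandey, arXiv:1208.5174;
D. Kouznetsov, R. Ortega, D. Rohrlich, arXiv:cond-mat/9407011;
J. M. Epstein, K. B. Whaley, J. Combes, arXiv:2010.13851;
A. te Riele, T. B. Propp, arXiv:2609.20644.
\bibitem{Ozawa} M. Ozawa, Phys. Rev. A 67 (2003) 042105; Ann. Phys. 311 (2004) 350.
\bibitem{Janssens} B. Janssens, Unifying decoherence and the Heisenberg principle,
arXiv:quant-ph/0606093.
\bibitem{Branciard} C. Branciard, Proc. Natl. Acad. Sci. USA 110 (2013) 6742.
\bibitem{BLW} P. Busch, P. Lahti, R. F. Werner, Phys. Rev. Lett. 111 (2013) 160405.
\bibitem{OS} Y. Watanabe, M. Ueda, arXiv:1106.2526; M. Ohzeki, T. Suzuki,
arXiv:2609.31311.
\bibitem{review} L. O. Conlon et al., arXiv:2606.07747.
\bibitem{CDFT} E. H. Lieb, R. Schrader, arXiv:1308.2664;
E. Tellgren, S. Kvaal, T. Helgaker, arXiv:1310.1246;
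M. A. Csirik, A. Laestadius, E. I. Tellgren, arXiv:2401.10885.
\bibitem{Gisin} N. Gisin, Helv. Phys. Acta 62 (1989) 363.
\bibitem{dil} W. F. Stinespring, Proc. Amer. Math. Soc. 6 (1955) 211;
M. Ozawa, J. Math. Phys. 25 (1984) 79.
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of
Quantum Theory}, North-Holland, Amsterdam, 1982.
\bibitem{JMW} P. E. T. J{\o}rgensen, P. S. Muhly, J. Analyse Math. 37 (1980) 46;
R. F. Werner, Dilations of symmetric operators shifted by a unitary group,
J. Funct. Anal. 92 (1990) 166.
\bibitem{SzNF} B. Sz.-Nagy, C. Foia\c{s}, \emph{Harmonic Analysis of Operators on
Hilbert Space}, North-Holland, Amsterdam, 1970, Chapter I.
\bibitem{Matsumoto} K. Matsumoto, A new approach to the Cram\'er--Rao type bound of
the pure state model, arXiv:quant-ph/9711008.
\end{thebibliography}

\end{document}
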